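\documentclass{amsart}
\usepackage{amssymb}
\newcommand\RR{\mathbb R}
\newcommand\ZZ{\mathbb Z}
\newcommand\GR{\mathcal G}
\newcommand\HH{\mathcal H}
\newcommand\pa{\partial}
\newcommand\Exp{\operatorname{Exp}}
\newcommand\ad{\operatorname{ad}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\begin{document}

\title[Gluing groupoids over strata]{Gluing the groupoids of a
stratified Lie algebroid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nistor stated that a Lie algebroid on a stratified manifold is
integrable whenever its restrictions to the strata are. This is false,
already for two strata in $S^2\times\RR$. We prove that it becomes true
after adding one condition on the top-dimensional strata. The condition
is also necessary, and is a form of the one found by Crainic and
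Fernandes. The proof is short, allows corners, and uses flows of vector
fields in place of local groupoids or Banach manifolds of paths. The
added condition holds in Nistor's applications.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Analysis on a singular space often starts from a Lie algebra of vector
fields adapted to the singularities. A differentiable groupoid generated
by these vector fields then supplies a pseudodifferential calculus. One
therefore wants to know when a Lie algebroid $A\to M$, with anchor
$q:A\to TM$, is \emph{integrable}, that is, comes from a differentiable
groupoid. This is so when $q=0$ \cite{DL}, but not in general \cite{AM}.

Suppose that $M$ is divided into strata $S$ to which the anchor is
tangent. Nistor \cite{N} proposed to integrate each restriction $A_S$ by
a groupoid $\GR_S$ whose domain map $d$ has simply connected fibers, and
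then to put a smooth structure on the disjoint union $\GR=\bigcup\GR_S$.
His main theorem \cite[Theorems 1 and 3]{N} asserts that the second step
always succeeds.

\emph{That theorem is false as stated, so it cannot be proved at full
strength.} Proposition~\ref{prop.counter} gives a Lie algebroid on
$S^2\times\RR$ that is integrable over $S^2\times\{0\}$ and over its
complement, but is not integrable. We prove instead that Nistor's
conclusion holds exactly when one further condition is met. For $x\in
S$, call $a\in\ker q_x$ a \emph{period} if $\exp a=1$ in the isotropy
group of $\GR_S$ at $x$.

\begin{theorem}\label{thm.main}
Let $A$ be a Lie algebroid on a manifold with corners $M$ that has an
$A$-invariant stratification. Then $A$ is integrable if and only if

(i) $A_S$ is integrable for every stratum $S$, and

(ii) some neighborhood of the zero section of $A\to M$ contains no
non-zero period lying over a stratum of dimension $\dim M$.

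\noindent In that case the disjoint union of the $d$-simply connected
groupoids $\GR_S$ is, in a natural way, a differentiable groupoid
integrating $A$.
\end{theorem}

Condition (ii) is automatic if, for instance, $q$ is injective on a
dense set. It also holds in the applications made in \cite{N}; see
Corollary~\ref{cor}.

The obstruction in (ii) is not new. Crainic and Fernandes
\cite[Theorem 4.1]{CF} proved that a Lie algebroid on a manifold without
corners is integrable if and only if its monodromy groups are locally
uniformly discrete. Near the zero section, our periods are the elements
of these groups. The counterexample is also of a known type; see
\cite[Example 4.3]{CF}, \cite[Lecture 4]{CF2} and \cite[\S2.1]{TZ}. The
failure of the gluing theorem is thus implicit in \cite{CF}, although
the theorem has since been quoted in its original form
\cite[Theorem 3.1]{B}.

What we offer is the proof, which also covers corners and shows that
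only the top strata need to be tested. The simplest earlier route known
to us passes through the theorem of \cite{CF}. There the groupoid is the
leaf space of a foliation on a Banach manifold of paths. That theorem
gives more than ours, since it does not presuppose the groupoids
$\GR_S$. Meinrenken \cite{Me} has an elementary proof for transitive
algebroids and sketches one for regular algebroids. Here we use neither
these results nor the local groupoids on which \cite{N} relies, and we
quote no lemma of \cite{N}.

The argument has one main step. We declare a map into $\GR$ to be a
\emph{plot} if it is obtained by flowing units along a smooth family of
sections of $A$. Products and inverses of plots are plots. We then show,
by solving an ordinary differential equation, that plots lift locally
through an exponential map $E:A\to\GR$. Condition (ii) makes $E$
injective near the zero section. After that, the compatibility of the
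charts and the smoothness of the multiplication both follow at once from
the lifting property.

Several ingredients are borrowed. Charts obtained by translating with
admissible sections go back to Pradines (see \cite{BIM}) and are used in
\cite{N}. Lemma~\ref{lem.variation} is the variation formula of
\cite[\S1.3]{CF}, and Lemma~\ref{lem.deform} follows the idea of
\cite[Lemma 6]{N}. The map $\theta$ in Lemma~\ref{lem.W} is a
Maurer--Cartan form, as in \cite{CMS}. The estimate on closed orbits in
that lemma is a weak form of Yorke's \cite{Y}, and such estimates serve
the same purpose in \cite{CF}. The word ``plot'' comes from diffeology,
and Villatoro \cite{V} obtained a similar lifting property for the
groupoid of \cite{CF}, using their Banach foliation.

\section{Basic concepts}

Manifolds may have corners. They are Hausdorff and second countable,
except that the space of arrows of a groupoid need not be Hausdorff. For
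a groupoid $\HH$ on $M$ we write $d$ and $r$ for the domain and range
maps, we put $\HH_x=d^{-1}(x)$, and we identify $x\in M$ with its unit.
In a \emph{differentiable groupoid} the structural maps are smooth, $d$
is locally a projection $\RR^n\times U\to U$, and the fibers $\HH_x$ are
Hausdorff. The groupoid is \emph{$d$-simply connected} if these fibers
are connected and simply connected.

The Lie algebroid of $\HH$ has fibers $T_x\HH_x$. We use the same letter
for a section of it and for the corresponding right invariant vector
field on the fibers $\HH_x$. Brackets of sections are brackets of these
vector fields. If $h(t)$ is a path in $\HH_x$, then $\delta_th$ denotes
the right translate of its velocity to the unit $r(h(t))$.

We use two standard facts for bases without corners \cite{MM}. First, an
integrable Lie algebroid has a $d$-simply connected integration, unique
up to isomorphism. Second, the isotropy group $\HH_x\cap r^{-1}(x)$ is a
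Lie group with Lie algebra $\ker q_x$, and $r$ makes $\HH_x$ a principal
bundle for this group over the orbit of $x$.

\begin{definition}
An \emph{$A$-invariant stratification} of $M$ is a locally finite
partition of $M$ into submanifolds $S$ without corners such that
$q(A_x)\subset T_xS$ for all $x\in S$.
\end{definition}

The definition in \cite{N} also imposes conditions on the position of
the strata and of their closures. Our proofs do not need them, and our
counterexample satisfies them. From now on $\pi:A\to M$ is a Lie
algebroid with an $A$-invariant stratification.

A \emph{family} of sections $\xi_p$ of $A$ depends smoothly on a point
$p$ of some manifold, and its supports lie in a compact set, locally
uniformly in $p$. A \emph{time-dependent section} is a family
$\xi=(\xi_t)$ with $t\in[0,1]$. The vector field $q(\xi_t)$ is tangent
to the strata, hence to the faces of $M$, so its flow exists on $[0,1]$.
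Each trajectory $\gamma$ stays in one stratum, because the sets
$\gamma^{-1}(S)$ are open and partition $[0,1]$.

If $\HH$ integrates $A$, or some $A_S$, then the flow of $\xi$ on $\HH$
also exists on $[0,1]$. Indeed, let $k$ be the integral curve through
the unit $\gamma(t_0)$, defined on an interval $J$ around $t_0$. For
$t_1\in J$ and $r(g)=\gamma(t_1)$, the curve $k(t)k(t_1)^{-1}g$ is an
integral curve through $g$ defined on all of $J$. Finitely many such
intervals cover $[0,1]$.

We write $\Exp(\xi)$ for the time-one map of this flow. It preserves
each fiber of $d$, and right invariance gives
\begin{equation}\label{eq.right}
  \Exp(\xi)(gh)=(\Exp(\xi)g)\,h .
\end{equation}
In particular, $\Exp(\xi)$ fixes $g$ if and only if it fixes $r(g)$.
Composites and inverses of maps $\Exp(\xi)$ have the same form, smoothly
in any parameters. For a composite, reparametrize time so that both
sections vanish near $t=0,1$, and concatenate. For an inverse, use
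$-\xi_{1-t}$.

We fix a family of sections $X_a$, $a\in A$, that is linear in $a$ on
each fiber and satisfies
\[
  X_a(\pi(a))=a .
\]
For example, take a locally finite partition of unity $\sum\chi_k^2=1$,
with each $\chi_k$ compactly supported in the domain of a frame
$(e_{ki})$. With $(e_k^i)$ the dual frame, put
$X_a=\sum_{k,i}\chi_k(\pi(a))\,e_k^i(a)\,\chi_ke_{ki}$. A path $h$ in
$\HH_x$ is an integral curve of $\xi_t=X_{\delta_th}$. So if $\HH_x$ is
connected, all its elements have the form $\Exp(\xi)x$.

Finally, we record a consequence of the mean value inequality.

\smallskip
\noindent$(*)$ \emph{Let $F(z,v)$ be smooth, with $v\in\RR^n$, and
suppose that $\pa_vF(z_0,0)$ is injective. Then the maps $F(z,\cdot)$,
for $z$ near $z_0$, are injective on one fixed ball around $0$.}

\section{The gluing theorem}

\emph{In this section $\GR_S$ is a $d$-simply connected groupoid
integrating $A_S$, for each $S$, and $\GR=\bigcup\GR_S$.} The groupoid
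$\GR$ has no topology yet. However, its fibers $\GR_x$ are manifolds,
and the maps $\Exp(\xi):\GR\to\GR$ are defined stratum by stratum.

\begin{lemma}\label{lem.variation}
Let $\xi_{p,s}$, $s\in[0,1]$, be a family of time-dependent sections.
There is a family of sections $\eta_{p,s}$ such that
\[
  \pa_s\Exp(\xi_{p,s})g=\eta_{p,s}\bigl(\Exp(\xi_{p,s})g\bigr)
\]
for all $g$ in $\GR$, and also for all $g$ in any differentiable
groupoid integrating $A$.
\end{lemma}

\begin{proof}
Consider the equation
\[
  \pa_t\zeta+[\xi,\zeta]=\pa_s\xi,\qquad \zeta|_{t=0}=0,
\]
for sections $\zeta=\zeta_{p,s,t}$ of $A$. By the Leibniz rule, it is an
inhomogeneous linear ordinary differential equation along each
trajectory of $q(\xi)$. Hence it has a unique solution, which is smooth
in all variables and vanishes outside the compact sets that support
$\xi$.

Let $c(s,t)$ be the integral curve of $\xi_{p,s}$ that starts at $g$,
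and put $w=\pa_sc-\zeta(c)$. In coordinates on the $d$-fiber of $g$ we
have $[\xi,\zeta]=D\zeta\,\xi-D\xi\,\zeta$, and so
\[
  \pa_tw=\pa_s\xi+D\xi\,\pa_sc-\pa_t\zeta-D\zeta\,\xi=D\xi\,w .
\]
Since $w=0$ at $t=0$, it vanishes identically. Take
$\eta_{p,s}=\zeta_{p,s,1}$.
\end{proof}

The next lemma is the only place in this section where simple
connectivity is used.

\begin{lemma}\label{lem.deform}
Let $\xi_p$ be a family of time-dependent sections, and suppose that
$\Exp(\xi_{p_0})$ fixes the unit $y$ of $\GR$. Then there is a family of
time-dependent sections $\eta_p$ such that
\[
  \Exp(\eta_p)=\Exp(\xi_p)\ \text{ for all }p,\qquad
  \eta_{p_0,s}(y)=0\ \text{ for all }s\in[0,1].
\]
The first identity holds on $\GR$ and on any differentiable groupoid
integrating $A$.
\end{lemma}

\begin{proof}
The integral curve of $\xi_{p_0}$ starting at $y$ is a loop in $\GR_y$.
Choose a smooth homotopy $h(s,t)$ in $\GR_y$, with end points fixed,
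from the constant loop at $s=0$ to this loop at $s=1$. Put
\[
  b(s,t)=\delta_th(s,t)-s\,\xi_{p_0,t}\bigl(r(h(s,t))\bigr)\in A,\qquad
  \xi_{p,s,t}=s\,\xi_{p,t}+X_{b(s,t)} .
\]
Since $b$ vanishes for $s=0$ and $s=1$, the time-dependent sections
$\xi_{p,s}$ run from $0$ to $\xi_p$. By construction $h(s,\cdot)$ is an
integral curve of $\xi_{p_0,s}$, so $\Exp(\xi_{p_0,s})y=y$ for all $s$.

Take $\eta_{p,s}$ from Lemma~\ref{lem.variation} and regard $s$ as time.
Then $s\mapsto\Exp(\xi_{p,s})g$ is the integral curve of $\eta_p$
starting at $g$, which gives the first identity. For $p=p_0$ and $g=y$
this curve is constant, which gives the second.
\end{proof}

We define the exponential map by
\[
  E:A\to\GR,\qquad E(a)=\Exp(X_a)\,\pi(a).
\]
It sends each $A_x$ smoothly into $\GR_x$. The map $\rho=r\circ E:A\to
M$ is smooth, since it is given by the flows of the fields $q(X_a)$. If
$q(a)=0$, then the one-parameter subgroup $\exp(ta)$ of the isotropy
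group is an integral curve of $X_a$, and so $E(a)=\exp a$.

\begin{lemma}\label{lem.W}
Every sufficiently small open neighborhood $W$ of the zero section of
$A$ has the following properties.

(i) The map $E:W_x=W\cap A_x\to\GR_x$ is a local diffeomorphism, and its
differential at $0$ is the identity of $A_x$.

(ii) For every family of sections $\xi_p$, the pull-backs of the vector
fields $\xi_p$ under the maps in (i) form a smooth family of vector
fields $\widehat\xi_p$ on $W$, tangent to the fibers $W_x$.

(iii) For $a\in W$, the arrow $E(a)$ is a unit if and only if $a$ is a
period.
\end{lemma}

\begin{proof}
For $a,c\in A_x$, let $\theta_a(c)\in A_{\rho(a)}$ be the right
translate of the derivative of $E|_{A_x}$ at $a$ in the direction $c$.
Apply Lemma~\ref{lem.variation} to the family $X_{a+sc}$, with parameter
$p=(a,c)\in A\oplus A$. It gives
\[
  \theta_a(c)=\eta_{(a,c),0}(\rho(a)),
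\]
so $\theta$ is smooth on all of $A\oplus A$. At $a=0$ the linear map
$\theta_a$ is the identity. Hence $\theta_a$ is invertible for $a$ near
the zero section. This proves (i). It also proves (ii), because
$\widehat\xi_p(a)=\theta_a^{-1}\xi_p(\rho(a))$.

For (iii), it suffices to show that $\rho(a)=\pi(a)$ implies $q(a)=0$
when $a$ is near $0_y$, for any given $y\in M$. Fix a compact coordinate
neighborhood $C$ of $y$, and put $V=q(X_a)$. For $a$ near $0_y$ we have
$\|DV\|\le1/2$ on $C$, and the trajectory $\gamma:[0,1]\to M$ of $V$
starting at $\pi(a)$ stays in $C$. Its velocity $w$ satisfies
$w'=DV\,w$. If $\gamma(1)=\gamma(0)$, then $\int_0^1w=0$, and therefore
\[
  \max|w|\le\max_{s,t}|w(t)-w(s)|\le\max|w'|\le\tfrac12\max|w| .
\]
Thus $q(a)=w(0)=0$.
\end{proof}

\begin{definition}
A map $f$ from a manifold $P$ to $\GR$ is a \emph{plot} if, locally on
$P$, it has the form $f(p)=\Exp(\xi_p)\,x(p)$. Here $\xi_p$ is a family
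of time-dependent sections and $x(p)\in M$ is smooth in $p$.
\end{definition}

The map $E$ and the inclusion of $M$ are plots. If $f$ is a plot, then
$d\circ f$ and $r\circ f$ are smooth, and $\Exp(\xi)\circ f$ is a plot.
So is $f\circ u$, for any smooth map $u$ into $P$. Moreover,
\emph{pointwise products and inverses of plots are plots}. Indeed, if
$f(p)=\Exp(\xi_p)x(p)$ and $f_1$ is a plot with $r\circ f_1=x$, then
\eqref{eq.right} gives
\[
  f(p)f_1(p)=\Exp(\xi_p)f_1(p),\qquad
  f(p)^{-1}=\Exp(\xi_p)^{-1}\,r(f(p)).
\]

The following lifting property is the heart of the proof. It requires no
assumption on the periods.

\begin{proposition}\label{prop.lift}
Let $W$ be as in Lemma~\ref{lem.W}. Let $f:P\to\GR$ be a plot, and
suppose that $f(p_0)=E(a_0)$ with $a_0\in W$. Then there is a smooth map
$\tau$ from a neighborhood of $p_0$ to $W$ such that $\tau(p_0)=a_0$ and
$E\circ\tau=f$.
\end{proposition}

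\begin{proof}
Near $p_0$, write $f(p)=\Exp(\xi_p)x(p)$, and choose $a(p)\in W_{x(p)}$
smooth in $p$ with $a(p_0)=a_0$. Then
\[
  f(p)=\Exp(\xi_p)\Exp(X_{a(p)})^{-1}E(a(p))=\Exp(\eta_p)\,E(a(p))
\]
for some family $\eta_p$. The map $\Exp(\eta_{p_0})$ fixes $E(a_0)$, and
hence fixes the unit $y=\rho(a_0)$. By Lemma~\ref{lem.deform} we may
assume that $\eta_{p_0,t}(y)=0$ for all $t$. Then
$\widehat\eta_{p_0,t}$ vanishes at $a_0$, so its integral curve starting
at $a_0$ is constant.

Consequently, for $p$ near $p_0$, the integral curve of $\widehat\eta_p$
starting at $a(p)$ exists in $W$ up to time $1$. Its end point $\tau(p)$
is smooth in $p$, and $\tau(p_0)=a_0$. The map $E$ carries this curve to
the integral curve of $\eta_p$ starting at $E(a(p))$, which ends at
$f(p)$.
\end{proof}

\begin{theorem}\label{thm.glue}
Let $M_0$ be any dense subset of $M$. The following are equivalent.

(a) $A$ is integrable.

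(b) Some neighborhood of the zero section of $A$ contains no non-zero
period lying over $M_0$.

(c) $\GR$ has a smooth structure that induces the given one on each
$\GR_S$ and makes $\GR$ a differentiable groupoid with Lie algebroid
$A$.
\end{theorem}

\begin{proof}
Clearly (c) implies (a).

Assume (a), and let $\HH$ integrate $A$. Define $E_\HH:A\to\HH$ by the
same formula as $E$. This map is smooth, and its derivative along the
fibers is the identity at the zero section. By $(*)$, there is a
neighborhood of the zero section in which $E_\HH(a)$ is a unit only for
$a=0$. Now let $a\in A_y$ be a period, so that $\Exp(X_a)$ fixes $y$ in
$\GR$. By Lemma~\ref{lem.deform}, $\Exp(X_a)=\Exp(\eta)$ on $\HH$, for
some $\eta$ that vanishes at $y$ at all times. Hence $E_\HH(a)=y$. This
proves (b).

Now assume (b). Choose $W$ as in Lemma~\ref{lem.W}, inside the
neighborhood given by (b). We prove (c) in three steps.

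\smallskip
\emph{Step 1: if $a_0\in W$ and $E(a_0)$ is a unit, then $a_0=0$.} Lift
the plot $x\mapsto x$ through $a_0$. We obtain a smooth local section
$\tau$ of $W$, passing through $a_0$, with $E(\tau(x))=x$. Its values
are periods by Lemma~\ref{lem.W}(iii). So $\tau$ vanishes over $M_0$,
and by continuity it vanishes identically.

\smallskip
\emph{Step 2: after shrinking $W$, the map $E$ is injective on $W$.} Fix
$y\in M$ and trivialize $A$ near $y$, writing its points as $(x,v)$.
Lift the plot $E(x,v)E(x,v')^{-1}$ near $(x,v,v')=(y,0,0)$, through
$0_y$. Let $T(x,v,v')\in\RR^n$ be the fiber component of the lift. By
Step~1,
\[
  E(x,v)=E(x,v')\quad\Longrightarrow\quad T(x,v,v')=0=T(x,v',v').
\]
Since $E$ is injective near $0$ on the single fiber $A_y$, we also have
$T(y,v,0)=v$ for small $v$. By $(*)$, the map $v\mapsto T(x,v,v')$ is
injective on a fixed ball, for all $(x,v')$ near $(y,0)$. Hence $E$ is
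injective near $0_y$.

Choose a metric on $A$. For each $y$, the map $E$ is then injective on a
subset of $W$ of the form $\{a:\pi(a)\in U_y,\ |a|<\epsilon_y\}$, with
$U_y$ an open neighborhood of $y$. Replace $W$ by the union of these
sets. If $E(a)=E(a')$, then $a$ and $a'$ lie in the same fiber. Any of
the sets that contains the longer of the two contains both, so $a=a'$.

\smallskip
\emph{Step 3: the atlas.} For each time-dependent section $\xi$, put
\[
  \varphi_\xi=\Exp(\xi)\circ E:W\to\GR .
\]
These maps are injective plots. Their images cover $\GR$, because the
fibers $\GR_x$ are connected. Let $f$ be any plot, and apply
Proposition~\ref{prop.lift} to $\Exp(\xi)^{-1}\circ f$. It shows that
$f^{-1}(\varphi_\xi(W))$ is open and that $\varphi_\xi^{-1}\circ f$ is
smooth on it. Taking $f=\varphi_{\xi'}$, we see that the $\varphi_\xi$
form an atlas. Taking $f$ arbitrary, we see that plots are smooth for
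this atlas. Conversely, a smooth map into $\GR$ factors locally through
some $\varphi_\xi$, and so is a plot.

Thus \emph{the smooth maps into $\GR$ are exactly the plots}. It follows
that $d$, $r$, the inclusion of the units, the inversion and the
multiplication are smooth. Also $d\circ\varphi_\xi=\pi$, so $d$ is
locally a projection. The space $\GR$ is second countable: by
connectedness of the fibers it is the union of the powers $E(W)^k$, and
multiplication is an open map.

The restriction of $\varphi_\xi$ to $W|_S$ is smooth as a map to
$\GR_S$. It covers the identity of $S$ and is a local diffeomorphism on
each fiber, so it is a local diffeomorphism. Hence each $\GR_S$, and
each fiber $\GR_x$, keeps its smooth structure. By
Lemma~\ref{lem.W}(i), the chart $\varphi_0=E$ shows that the given
identifications $A_x=T_x\GR_x$ form a smooth isomorphism of vector
bundles. It preserves anchors and brackets, since these are computed in
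the fibers $\GR_x$.
\end{proof}

The structure in (c) is unique. Indeed, for any such structure the
$\varphi_\xi$ are smooth maps over $M$ that are local diffeomorphisms on
the fibers, so they are charts.

\begin{proof}[Proof of Theorem~\ref{thm.main}]
Suppose that $\HH$ integrates $A$. The components of the units in the
fibers $\HH_x$ form an open subgroupoid, so we may assume that these
fibers are connected. Every arrow then has the form $\Exp(\xi)x$. Hence
$d^{-1}(S)=r^{-1}(S)$, and this is a differentiable groupoid integrating
$A_S$. So (i) is necessary.

Assuming (i), choose the groupoids $\GR_S$, and let $M_0$ be the union
of the strata of dimension $\dim M$. Its complement has measure zero, so
$M_0$ is dense. Theorem~\ref{thm.glue} now gives the remaining
assertions.
\end{proof}

\section{Applications and a counterexample}

We first give cases in which the original statement of \cite{N} is
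correct. For manifolds without corners, criteria of this kind are known
even without a stratification; see \cite[\S5.2]{CF}, and \cite{D} for
anchors that are injective on a dense set.

\begin{corollary}\label{cor}
Suppose that every $A_S$ is integrable. Suppose also that each point $x$
of some dense subset of $M$, with orbit $L=r(\GR_x)$, satisfies one of
the following conditions:

(i) the Lie algebra $\ker q_x$ has trivial center;

(ii) the group $\pi_2(L)$ is finite;

(iii) the anchor $A|_L\to TL$ has a right inverse that is a morphism of
Lie algebroids.

\noindent Then $\GR$ is a differentiable groupoid integrating $A$.
\end{corollary}

\begin{proof}
A period $a\in\ker q_x$ satisfies $e^{\ad a}=1$, and this forces $\ad
a=0$ if $\|\ad a\|<1$. The bracket of $\ker q_x$ is given by the
structure functions of a local frame of $A$, so $\|\ad a\|\le C|a|$ with
$C$ locally uniform in $x$. Thus all periods in some neighborhood of the
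zero section are central. By Theorem~\ref{thm.glue}, it is enough to
show that each of the three conditions excludes non-zero central periods
at $x$. For (i) this is clear.

Let $K$ be the identity component of the isotropy group at $x$. The
principal bundle $\GR_x\to L$ gives an exact sequence
\[
  \pi_2(L)\to\pi_1(K)\to\pi_1(\GR_x)=0 .
\]
In case (iii), the right translates of the splitting form a flat
connection on this bundle, so the first map is zero. In both cases (ii)
and (iii), therefore, $\pi_1(K)$ is finite. A non-zero central period
would generate a central circle $Z\subset K$. By Cartan's theorem that
$\pi_2$ of a Lie group vanishes, $\pi_2(K/Z)=0$. Hence $\pi_1(Z)=\ZZ$
would inject into $\pi_1(K)$, a contradiction.
\end{proof}

Case (i) covers injective anchors and semisimple isotropy algebras, and
case (iii) covers semi-direct products. This justifies the gluing step
in \cite[Theorems 4 and 5]{N}, including the case of quasi-homogeneous
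algebroids. The integrability of the individual strata is treated there
by separate arguments.

We end by showing that condition (ii) of Theorem~\ref{thm.main} cannot
be dropped. Consider the Hopf bundle $S^3\to S^2$, with group $\RR/\ZZ$.
Let $R$ be the vector field that generates the action, so that its flow
has period $1$. Choose a connection, with horizontal lift $U\mapsto
U^h$, and define a $2$-form $\omega$ on $S^2$ by
\[
  [U^h,V^h]=[U,V]^h+\omega(U,V)R .
\]
Let $M=S^2\times\RR$, with $z$ the coordinate on $\RR$. Let $A$ be the
pull-back to $M$ of $TS^2\oplus\RR$. Its sections are the pairs $(U,f)$,
where $U$ is a vector field tangent to the spheres $S^2\times\{z\}$ and
$f$ is a function. Put
\[
  q(U,f)=U,\qquad
  [(U,f),(V,g)]=\bigl([U,V],\;Ug-Vf+z\,\omega(U,V)\bigr).
\]

\begin{proposition}\label{prop.counter}
These formulas define a Lie algebroid, and $S_0=\{z=0\}$,
$S_1=\{z\ne0\}$ is an $A$-invariant stratification of $M$. Both
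$A_{S_0}$ and $A_{S_1}$ are integrable, but $A$ is not.
\end{proposition}

\begin{proof}
Over $S_1$, the map
\[
  (U,f)\mapsto U^h+(f/z)R
\]
preserves brackets. It identifies the sections of $A_{S_1}$ with the
$\RR/\ZZ$-invariant vector fields on $S^3\times(\RR\setminus\{0\})$ that
are tangent to the first factor. In particular the Jacobi identity holds
for $z\neq0$, and hence everywhere by continuity. The same map shows
that $A_{S_1}$ is integrated by the family of gauge groupoids
\[
  \GR_{S_1}=\bigl((S^3\times S^3)/(\RR/\ZZ)\bigr)
  \times(\RR\setminus\{0\}).
\]
Its $d$-fibers are $3$-spheres, so it is $d$-simply connected. Over
$S_0$ the term containing $\omega$ vanishes, and $A_{S_0}$ is integrated
by the product of the pair groupoid $S^2\times S^2$ with the group
$\RR$. The strata are invariant because $q(A)$ is tangent to the
spheres.

For $m\in S^2$ and $z\ne0$, the vector $(0,z)\in A_{(m,z)}$ corresponds
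to $R$. It is therefore a non-zero period. These periods tend to the
zero vector at $(m,0)$ as $z\to0$. By Theorem~\ref{thm.main}, $A$ is not
integrable.
\end{proof}

The closures of the two strata are $S_0$ and $M$, so all the hypotheses
of \cite[Theorems 1 and 3]{N} are satisfied. Restricting $A$ to
$S^2\times[0,1]$ gives a counterexample on a compact manifold with
boundary, stratified by its open faces.

The example also locates the gap in \cite{N}. In the definition of the
family of charts $\Phi$, just before Theorem~2 of that paper, a single
radius $\epsilon$ is chosen on which the exponential charts are
injective over every stratum that meets a relatively compact open set
$V$. Local finiteness of the stratification does not provide such a
radius, because $V\cap S$ need not be relatively compact in $S$. In the
example, no radius larger than $|z|$ works at $(m,z)$. Step~2 above
shows that such a radius does exist under condition (ii) of
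Theorem~\ref{thm.main}.

\begin{thebibliography}{99}

\bibitem{AM} R. Almeida and P. Molino, \emph{Suites d'Atiyah et
feuilletages transversalement complets}, C. R. Acad. Sci. Paris S\'er. I
Math. \textbf{300} (1985), 13--15.

\bibitem{B} I. Beschastnyi, \emph{Closure of the Laplace--Beltrami
operator on 2D almost-Riemannian manifolds and semi-Fredholm properties
of differential operators on Lie manifolds}, arXiv:2104.07745.

\bibitem{BIM} R. Brown, \.I. \.I\c{c}en and O. Mucuk, \emph{Holonomy and
monodromy groupoids}, arXiv:math/0110064.

\bibitem{CMS} A. Cabrera, I. M\u{a}rcu\c{t} and M. A. Salazar, \emph{On
local integration of Lie brackets}, J. Reine Angew. Math. \textbf{760}
(2020), 267--293.

\bibitem{CF} M. Crainic and R. L. Fernandes, \emph{Integrability of Lie
brackets}, Ann. of Math. (2) \textbf{157} (2003), 575--620.

\bibitem{CF2} M. Crainic and R. L. Fernandes, \emph{Lectures on
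integrability of Lie brackets}, Geom. Topol. Monogr. \textbf{17} (2011),
1--107.

\bibitem{D} C. Debord, \emph{Holonomy groupoids of singular foliations},
J. Differential Geom. \textbf{58} (2001), 467--500.

\bibitem{DL} A. Douady and M. Lazard, \emph{Espaces fibr\'es en
alg\`ebres de Lie et en groupes}, Invent. Math. \textbf{1} (1966),
133--151.

\bibitem{Me} E. Meinrenken, \emph{On the integration of transitive Lie
algebroids}, Enseign. Math. \textbf{67} (2021), 423--454.

\bibitem{MM} I. Moerdijk and J. Mr\v{c}un, \emph{Introduction to
foliations and Lie groupoids}, Cambridge University Press, 2003.

\bibitem{N} V. Nistor, \emph{Groupoids and the integration of Lie
algebroids}, J. Math. Soc. Japan \textbf{52} (2000), 847--868.
Statements are numbered as in arXiv:math/0004084.

\bibitem{TZ} N. Tribouillard and M. Zambon, \emph{Holonomy groupoids of
singular subalgebroids in the non-integrable case}, arXiv:2611.18160.

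\bibitem{V} J. Villatoro, \emph{On the integrability of Lie algebroids
by diffeological spaces}, arXiv:2309.07258.

\bibitem{Y} J. A. Yorke, \emph{Periods of periodic solutions and the
Lipschitz constant}, Proc. Amer. Math. Soc. \textbf{22} (1969),
509--512.

\end{thebibliography}

\end{document}
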